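\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\fl}{\mathfrak l}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Acyclic automata and differential transcendence]{Differential
transcendence of the series counting acyclic automata, compacted trees and
finite languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 68Q45, 12H05}
\keywords{enumeration, minimal automata, compacted trees, holonomic
functions, differential transcendence, kernel method}

\begin{document}
\begin{abstract}
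We count three kinds of objects by their number of states: initially
connected acyclic automata on $k$ letters (relaxed trees), compacted $k$-ary
trees, and minimal automata of finite languages on $k$ letters. For every
$k\geq2$, none of the three generating functions satisfies an algebraic
differential equation. In particular, none of the counting sequences
satisfies a linear recurrence with polynomial coefficients. The proofs are
arithmetic. They combine a kernel method in characteristic~$p$, the group
which permutes the roots of the kernel, and a $2$-adic continuation of
divergent series.
\end{abstract}
\maketitle

\section*{Introduction}
A finite language is stored economically as its minimal automaton, and a tree
as the acyclic graph of its distinct subtrees. The enumeration of these
structures has been studied by Domaratzki, Kisman and Shallit~\cite{DKS}, by
Liskovets~\cite{Lis} and by Priez~\cite{Pri}, among others. For two letters,
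Elvey Price, Fang and Wallner~\cite{EFW1,EFW2} found the order of growth. The
numbers of relaxed trees, compacted trees and minimal automata are
respectively
\[
\Theta\big(n!\,4^ne^{3a_1n^{1/3}}n\big),\qquad
\Theta\big(n!\,4^ne^{3a_1n^{1/3}}n^{3/4}\big),\qquad
\Theta\big(n!\,8^ne^{3a_1n^{1/3}}n^{7/8}\big),
\]
where $a_1$ is the largest zero of the Airy function. Ghosh Dastidar and
Wallner~\cite{GW} treat relaxed trees of any arity. These estimates leave
open whether the sequences are holonomic. As is remarked in~\cite{EFW1,GW}, a
holonomic series with an irregular singularity can have such a stretched
exponential. The usual asymptotic test would call for the transcendence
of~$a_1$, which to our knowledge is unproved. Moreover, relaxed and compacted
binary trees of bounded right height \emph{are} holonomic, by work of
Genitrini, Gittenberger, Kauers and Wallner~\cite{GGKW}.

Here we decide the question for all three families and every $k\ge2$. In
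fact we exclude every algebraic differential equation, linear or not. No
asymptotics are used. A differential equation over $\Z$ survives reduction
modulo a prime, and after reduction our divergent series become algebraic
functions. We can then conjugate them and expand them at other points. This
produces further solutions of the same equation, and we show that they cannot
all satisfy it.

Several ingredients have antecedents. The kernel method~\cite{BF}, and the
use of a group to generate new equations from an old one~\cite{BM}, come from
lattice path enumeration. Our kernel is a $p$-curvature in the sense
of Katz~\cite{Katz}, and its group is of the kind studied by
Abhyankar~\cite{Abh}. Garrabrant and Pak~\cite{GP} used congruences, in a
different way, to disprove holonomy.

\section{Three families and their generating functions}
\subsection{Acyclic automata}
Fix $k\geq 2$. An \emph{acyclic automaton} of size $n$ has $n$ transient
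states and one sink. Each transient state has an ordered $k$-tuple of targets
among the $n+1$ states, and there is no directed cycle. A \emph{source} is a
transient state which is not a target. For $n\ge1$ we consider the following
numbers.
\begin{itemize}
\item $r_n$ counts acyclic automata of size $n$ with exactly one source, up
to isomorphism. These are the \emph{relaxed trees}. They have no non-trivial
automorphisms, since every state is reached from the source by a word.
\item $c_n$ counts plane $k$-ary trees with exactly $n$ distinct subtrees
other than the leaf. Merging equal subtrees gives the \emph{compacted trees}.
\item $m_n$ counts non-empty finite languages on $k$ letters whose minimal
automaton has $n$ states besides the sink, that is, which have $n$ non-empty
left quotients.
\end{itemize}
Their ordinary generating functions are $R(x)$, $C(x)$ and $M(x)$, and $S$
stands for any one of them. Table~\ref{tab} attaches to each family a
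polynomial $P(t)$ and series $z$ and $g_t$. With $\theta=x\,d/dx$, we have in
every case
\begin{equation}\label{eq:g}
\theta g_t=(t-zP(t))\,g_t .
\end{equation}

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$S$&$P(t)$&$z$&$g_t$&Coefficients, $k=2$&cf.\\\hline
$R$&$(t+1)^k$&$x$&$x^te^{-P(t)x}$&$1,3,16,127,1363$&\S\ref{sec:kernel}\\\hline
$C$&$(t+1)^k-t$&$\frac{x}{1-x}$&$x^t(1-x)^{P(t)}$&$1,3,15,111,1119$&
\S\ref{sec:move}, \S\ref{sec:local}\\\hline
$M$&$2(t+1)^k-t-1$&$\frac{x}{1-x}$&$x^t(1-x)^{P(t)}$&$1,6,60,900,18480$&
\S\ref{sec:move}, \S\ref{sec:local}\\\hline
\end{tabular}
\medskip
\caption{Data for the three families}\label{tab}
\end{table}

\subsection{The fundamental equation}
We start from an inclusion--exclusion on sources. The argument is that of
Liskovets~\cite{Lis}; see also Priez~\cite{Pri} for minimal automata.

\begin{proposition}\label{prop:ie}
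There are rational numbers $b_t$, integers in the cases of $C$ and $M$, such
that
\begin{equation}\label{eq:ie}
1=\sum_{t\ge0}b_tg_t,\qquad S=\sum_{t\geq0}t\,b_tg_t .
\end{equation}
\end{proposition}
\begin{proof}
Define a \emph{configuration} of size $t$ as follows. For $R$, it is an
acyclic automaton on $t$ labelled transient states. For $C$, it is a set of
$t$ non-leaf trees containing all non-leaf subtrees of its members. For $M$,
it is a set of $t$ non-empty finite languages containing all non-empty left
quotients of its members. The last two are also acyclic automata, with the
leaf or the empty language as sink. Let $b_t$ be the number of
configurations, divided by $t!$ in the case of $R$. Then $S$ counts the
configurations with exactly one source.

Mark some of the sources, with weight $u$ each. Deleting them leaves a
configuration, of size $t$ say. Conversely, a new source is specified by $k$
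targets among the $t+1$ old states and, for $M$, by whether it contains the
empty word. For $R$, the new sources are chosen independently, each in $P(t)$
ways. For $C$ and $M$, they must differ from one another and from the old
states, so they form a subset of a set of size $P(t)$. Hence the series of
configurations, with weight $1+u$ per source, is
\[
\sum_t b_tx^te^{uP(t)x}\quad\text{for }R,\qquad
\sum_t b_tx^t(1+ux)^{P(t)}\quad\text{for $C$ and $M$}.
\]
Only the empty configuration has no source, so $u=-1$ gives the first
identity. The derivative at $u=-1$ gives $S=z\sum b_tP(t)g_t$. This equals
$\sum t\,b_tg_t$, as we see by applying $\theta$ to the first identity.
\end{proof}

For a polynomial $f$, put $\varphi(f)=\sum_tb_tf(t)g_t$, so that
$S=\varphi(t)$. By~\eqref{eq:g}, the map $\varphi$ solves the
\emph{fundamental equation}
\begin{equation}\label{eq:fund}
\varphi(1)=1,\qquad \varphi(tf)=\theta\varphi(f)+z\,\varphi(Pf)\quad(f\in\Z[t]).
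\end{equation}
Since $z\in x\Z[[x]]$, this determines $[x^n]\varphi(t^j)$ by induction on
$n$ and then on $j$, without any division. We obtain the following.

\begin{lemma}\label{lem:unique}
The map $\varphi$ sends $\Z[t]$ to $\Z[[x]]$. If $\F$ is a field of
characteristic $p$, then $\varphi \bmod p$ is the only additive map
$\Z[t]\to\F[[x]]$ satisfying~\eqref{eq:fund}.
\end{lemma}

\subsection{Classes of formal series}
\begin{defn}
A series $F(x)$ is \emph{differentially algebraic} if
$A(x,F,F',\dots,F^{(r)})=0$ for some non-zero polynomial $A$. Otherwise it is
\emph{differentially transcendental}.
\end{defn}
The generating function of a sequence which satisfies a linear recurrence
with polynomial coefficients is holonomic, and hence differentially
algebraic. If $F\in\Z[[x]]$, we may take $A$ over $\Z$, by expanding its
coefficients in a basis over~$\Q$. We may use $\theta$ in place of $d/dx$. We
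may also rewrite the equation in the variable $s=1-x$ or $s=1/(1-x)$. After
multiplication by a power of $s$, it is again a non-zero equation over~$\Z$.

The next lemma is due to Hurwitz~\cite{Hur}. We recall its proof.

\begin{lemma}\label{lem:hur}
Let $F=\sum f_ns^n$ be a Laurent series over a field of characteristic zero
which satisfies a non-zero algebraic differential equation over $\Z$. Then
there is a non-zero polynomial $\chi$, with coefficients in the ring
generated by the $f_j$, such that
\[\chi(n)f_n\in\Z[f_j: j<n]\qquad\text{for all large }n.\]
In particular, the $f_n$ generate a finitely generated field.
\end{lemma}
\begin{proof}
Multiplying by a power of $s$, assume that $F$ is a power series. Let
$\vartheta=s\,d/ds$, and write $A[F]=A(s,F,\vartheta F,\dots,\vartheta^rF)$.
Choose a non-zero $A\in\Z[s,Y_0,\dots,Y_r]$ with $A[F]=0$ and of least degree
in the $Y_i$. Then the series $A_i=(\partial A/\partial Y_i)[F]$ are not all
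zero. Let $\nu$ be their least order, and put $\chi(n)=\sum_in^i[s^\nu]A_i$.
For $n>\nu$, Taylor's formula at $F_n=\sum_{j<n}f_js^j$ gives
$0=[s^{n+\nu}]A[F]=[s^{n+\nu}]A[F_n]+\chi(n)f_n$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:main}
For every $k\geq2$, the series $R$, $C$ and $M$ are differentially
transcendental. In particular, none of the sequences $(r_n)$, $(c_n)$,
$(m_n)$ satisfies a linear recurrence with polynomial coefficients.
\end{theorem}
Holonomy of a sequence is unaffected by division by $n!$, so the exponential
generating functions are not holonomic either. We treat $R$ in
Section~\ref{sec:kernel}, and $C$ and $M$ in Sections~\ref{sec:move}
and~\ref{sec:local}.

\section{The kernel method in characteristic $p$}\label{sec:kernel}
In this section $S=R$. It is convenient to work with
$V=x(1+R)=x\varphi(t+1)$. Put $d=k-1$, and let $p$ be a large prime with
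$p\equiv1\pmod d$. Write $e=(p-1)/d$, $X=x^p$, and $\F=\overline{\F}_p$.

\subsection{The kernel}
The \emph{kernel} is the polynomial
\[K(\lambda)=\lambda^p-\lambda-X\lambda^{kp}.\]
Its derivative is $-1$, so it has $kp$ distinct roots. Let $\Omega$ be its
splitting field over $\F(X)$, inside an algebraic closure of $\F((x))$, and
let $\G$ be the Galois group. Since $\Omega/\F(X)$ is separable and
$\F(x)/\F(X)$ is purely inseparable, the field $\Omega(x)$ has basis
$1,x,\dots,x^{p-1}$ over $\Omega$, and is Galois over $\F(x)$ with the same
group. The derivation $\theta$ extends uniquely to $\Omega(x)$. It vanishes
on $\Omega$ and commutes with~$\G$.

No root of $K$ lies in $\F_p^*$. For each root $\lambda$ we may therefore set
\begin{equation}\label{eq:h}
h_\lambda=\sum_{j=0}^{p-1}\frac{(\lambda^kx)^j}{(\lambda-1)(\lambda-2)\cdots(\lambda-j)},
\qquad\text{so that}\qquad \theta h_\lambda=(\lambda-\lambda^kx)h_\lambda .
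\end{equation}
Indeed, the coefficients of $x,\dots,x^{p-1}$ on the two sides of the
differential equation agree by construction, and the constant terms agree
because $K(\lambda)=0$.

Let $J$ be a set of $p$ roots such that $(h_\lambda)_{\lambda\in J}$ is a
basis of $\Omega(x)$ over $\Omega$. Define $\alpha_\lambda\in\Omega$ and
$V_J$ by
\begin{equation}\label{eq:VJ}
x=\sum_{\lambda\in J}\alpha_\lambda h_\lambda,\qquad
V_J=\sum_{\lambda\in J}\lambda\,\alpha_\lambda h_\lambda .
\end{equation}
For $\sigma\in\G$, the set $\sigma J$ has the same property, and
$\sigma V_J=V_{\sigma J}$.

By Hensel's lemma, $K$ has one root $\lambda_j\in j+X\F[[X]]$ for each
$0\le j<p$, with $\lambda_0=0$. Let $I$ be the set of these roots.

\begin{proposition}\label{prop:VI}
The reduction of $V$ modulo $p$ is $V_I$.
\end{proposition}
\begin{proof}
We have $h_0=1$. For $j\geq1$, the series $(\lambda_j-j)h_{\lambda_j}$ lies
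in $\F[[x]]$ and has order exactly $j$. These $p$ series form a basis of
$\F[[x]]$ over $\F[[X]]$. Hence $V_I$ is defined, and each term
$\alpha_\lambda h_\lambda$ of~\eqref{eq:VJ} lies in $\F[[x]]$. The terms with
$\lambda\ne0$ are divisible by $x$, and therefore so is the remaining one.
By~\eqref{eq:h}, the map
$f\mapsto\sum_{\lambda\in I}f(\lambda-1)\alpha_\lambda h_\lambda/x$
solves~\eqref{eq:fund}. Now apply Lemma~\ref{lem:unique}.
\end{proof}

\subsection{The group of the kernel}
The $d$-th roots of unity $\zeta$ lie in $\F_p$, and
$K(\zeta\lambda)=\zeta K(\lambda)$. So the non-zero roots fall into
$(kp-1)/d=p+e$ \emph{classes} $\{\zeta\lambda\}$, which $\G$ permutes. Call a
set of roots \emph{admissible} if it is the union of $\{0\}$ and $e$ classes.
The set $I$ is admissible.

We use Jordan's theorem~\cite[Theorem~13.9]{Wie}: a primitive permutation
group which contains a cycle of prime length, fixing at least three points,
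contains the alternating group.

\begin{proposition}\label{prop:group}
If $e\geq3$, then $\G$ is transitive on admissible sets.
\end{proposition}
\begin{proof}
The classes correspond, through $v=\lambda^{-d}$, to the roots of
\[v^p(1-v^e)-X .\]
This polynomial is irreducible over $\F(X)$, so $\G$ is transitive on
classes. Over $\F((X))$ it is a product of $e$ linear factors and an
Eisenstein factor of degree~$p$. The corresponding decomposition group fixes
$e$ classes and is transitive on the other $p$. It therefore contains an
element $\tau$ which acts as a $p$-cycle.

Consider a system of at least two blocks of imprimitivity. A block containing
a fixed point of $\tau$ is stable under $\tau$. Its size is at most
$(p+e)/2<p$, so it consists of fixed points. Thus the size of the blocks
divides both $e$ and $p+e$, and equals~$1$. The action is primitive. By
Jordan's theorem it contains the alternating group, which is transitive on
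sets of $e$ classes.
\end{proof}

\subsection{Expansion at infinity}
Embed $\F(x)$ in $\F((w))$ by $x=w^{1-kp}$. As $1-kp\equiv1\pmod p$, the
derivation $\theta$ becomes $w\,d/dw$. With $\lambda=w^p\kappa$, the equation
$K(\lambda)=0$ reads
\[\kappa^{kp}+\kappa=w^{p(p-1)}\kappa^p .\]
By Hensel's lemma it has $kp$ roots in $\F[[w^p]]$, with distinct constant
terms. So the embedding extends to $\Omega(x)$, and sends $\Omega$ into
$\F((w^p))$. Put $\xi_\lambda=-\kappa(0)^k$. Then $\xi_\lambda^p=\kappa(0)$,
and $\lambda^kx=\kappa^kw$, whence
\begin{equation}\label{eq:inf}
\lambda=w^p\big(\xi_\lambda^p+O(w^p)\big),\qquad
h_\lambda=\sum_{j<p}\frac{(\xi_\lambda w)^j}{j!}+O(w^p).
\end{equation}
We have $\xi_0=0$ and $\xi_{\zeta\lambda}=\zeta\xi_\lambda$, and the non-zero
$\xi_\lambda$ are the roots of $\xi^{kp-1}=-1$. We label the class of
$\lambda$ by $\eta=\xi_\lambda^{-d}\in\F^*$. Distinct classes have distinct
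labels.

\begin{proposition}\label{prop:inf}
For an admissible set $J$, let $N_J(T)=-\prod_\eta(T^d-\eta)$, where $\eta$
runs over the $p$ classes outside $J$. Then
\[V_J=w^{-dp}\big(F_J+O(w^p)\big),\qquad\text{where}\quad
F_J=\sum_{j<p}\big([T^j]N_J\big)\frac{w^j}{j!}.\]
\end{proposition}
\begin{proof}
By~\eqref{eq:inf} and Vandermonde's determinant, the $h_\lambda$ with
$\lambda\in J$ form a basis of $\F[[w]]$ over $\F[[w^p]]$. Since
$x=w^{-kp}w$, we get $\alpha_\lambda=w^{-kp}(\pi_\lambda+O(w^p))$ with
$\pi_\lambda\in\F$. The sums $\mu_j=\sum_{\lambda\in J}\pi_\lambda\xi_\lambda^j$
satisfy $\mu_j=\delta_{j,1}$ for $j<p$, and
\[V_J=w^{-dp}\Big(\sum_{j<p}\mu_{p+j}\frac{w^j}{j!}+O(w^p)\Big).\]
Let $Q(T)=\prod_{\lambda\in J\setminus\{0\}}(T-1/\xi_\lambda)$, which is
monic of degree $p-1$. The series
$\sum\mu_jT^j=\sum\pi_\lambda/(1-\xi_\lambda T)$ is a fraction with
denominator $Q$ and numerator of degree less than $p$. It is congruent to $T$
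modulo $T^p$, so its numerator is $TQ-T^p$. Therefore
\[\sum_{j\geq0}\mu_{p+j}T^j=-\frac1{Q(T)}=\frac{N_J(T)}{1+T^{kp-1}}
\equiv N_J(T)\pmod{T^p}.\qedhere\]
\end{proof}

The large group now gives us enough conjugates to imitate a generic series.

\begin{theorem}\label{thm:R}
The series $R$ is differentially transcendental.
\end{theorem}
\begin{proof}
Suppose that $A(x,V,\theta V,\dots,\theta^rV)=0$, with
$0\ne A\in\Z[x,Y_0,\dots,Y_r]$. Give $x$ weight $k$ and each $Y_i$ weight
$d$, and let $A^*$ be the part of $A$ of highest weight. It does not depend
on $p$. By Propositions~\ref{prop:VI} and~\ref{prop:group}, $V_J$ satisfies
the equation $A$ for every admissible $J$. Substitute $x=w^{-kp}w$ and the
expansion of Proposition~\ref{prop:inf}. Powers of $w^p$ are constants for
$\theta$, so
\begin{equation}\label{eq:top}
A^*(w,F_J,\theta F_J,\dots,\theta^rF_J)\equiv0\pmod{w^p}.
\end{equation}

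Let $F=\sum_jf_jw^{dj}/(dj)!$, where the $f_j$ are independent
indeterminates over $\Q$. By Lemma~\ref{lem:hur}, the series
$A^*(w,F,\theta F,\dots,\theta^rF)$ is not zero. So for some $\rho$, its
coefficient of $w^\rho$ is a non-zero polynomial $\Phi(f_0,\dots,f_\rho)$
over $\Z[1/\rho!]$. Now choose the prime $p\equiv 1\pmod d$ so large that
$p>\rho$, that $\Phi\not\equiv0\pmod p$, and that
$e\geq3+(\rho+1)\deg\Phi$. Put $U=T^d$. By~\eqref{eq:top}, $\Phi$ vanishes at
the coefficients of $1,U,\dots,U^\rho$ in $-\prod(U-\eta)$, whenever the
product is taken over $p$ distinct classes.

Fix $p-\rho-1$ classes, with product $N_0(U)$. Among the other $e+\rho+1$
classes, choose disjoint sets $Z_0,\dots,Z_\rho$, each of size $1+\deg\Phi$.
Evaluating $\Phi$ at the coefficients of
\[-N_0(U)(U-\eta_0)\cdots(U-\eta_\rho)\]
gives a polynomial in $\eta_0,\dots,\eta_\rho$, of degree at most $\deg\Phi$
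in each variable. It vanishes on $Z_0\times\dots\times Z_\rho$, and hence on
all of $\F^{\rho+1}$. But $\F$ is algebraically closed and $N_0(0)\neq0$, so
the displayed product takes every value modulo $U^{\rho+1}$. Thus
$\Phi\equiv0\pmod p$, a contradiction.
\end{proof}

\section{Moving to another point}\label{sec:move}
From now on $S$ is $C$ or $M$. These series are rational modulo primes, so
there are no conjugates to exploit. Instead we carry a supposed differential
equation from $x=0$ to $x=1$ or $x=\infty$. There it is solved by a series
with algebraic coefficients, of the following kind.

\subsection{Local series}
Let $E\in\Z[t]$ have degree at least $2$. If $\lambda$ is an algebraic number
with $E(\lambda)\in\Z$, we call $E(\lambda)$ its \emph{level}, and put
\[G_\lambda=s^{E(\lambda)}(1-s)^\lambda .\]
A set $\Lambda$ of such numbers is \emph{simple} if it consists of one number
of each level $n\geq0$. It is \emph{double} if it consists of two numbers of
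each odd level $n\geq-1$.

In the simple case, let $B_n=G_\lambda$, where $\lambda$ has level $n$. In
the double case, if $\lambda$ and $\lambda'$ have level $n$, let
\[B_n=G_\lambda,\qquad B_{n+1}=\frac{G_\lambda-G_{\lambda'}}{\lambda'-\lambda}.\]
In both cases $B_n=s^n(1+O(s))$ for all $n$, so the following expansions
exist and are unique.

\begin{defn}
Write
\begin{equation}\label{eq:local}
1=\sum_n\beta_nB_n=\sum_{\lambda\in\Lambda}\gamma_\lambda G_\lambda .
\end{equation}
The \emph{local series} of $\Lambda$ is
$S_\Lambda=\sum_{\lambda\in\Lambda}\lambda\gamma_\lambda G_\lambda$, and its
\emph{support} is $\U=\{\lambda\in\Lambda:\gamma_\lambda\neq0\}$.
\end{defn}

\subsection{Finite languages, and compacted trees of even arity}
Let $S=M$, or let $S=C$ with $k$ even. We take $s=1-x$ and $E=P$, and fix an
embedding of $\overline\Q$ in $\overline\Q_2$. In both cases $P'$ takes only
odd values, so Hensel's lemma applies at every point of $\Z_2$.

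For $M$ we have $P(t)\equiv t+1\pmod2$. Thus $P(\lambda)=n$ has exactly one
root in $\Z_2$ for each $n\geq0$, and these roots form a simple set
$\Lambda$. For $C$, all values of $P$ are odd. For each odd $n\ge-1$ there is
one even root and one odd root in $\Z_2$, and these form a double set
$\Lambda$. In both cases $B_n\in s^n\Z_2[[s]]$ and $\gamma_\lambda\in\Z_2$.

Let $\I$ be the ring of integer-valued polynomials in $t$, and let
$D=\Z[s,1/s]$, which contains $x$. Define $H_m\in\I\otimes D$ by
\[\sum_{m\geq0}H_m(t)T^m=(1+sT)^t(1-xT)^{P(t)} .\]
The right side is $g_t(x+xsT)/g_t(x)$, and so
\begin{equation}\label{eq:taylor}
\frac{(xs)^m}{m!}\frac{d^mg_t}{dx^m}=H_m(t)\,g_t .
\end{equation}
The same identity holds for $G_\lambda=x^\lambda s^{P(\lambda)}$, with
$H_m(\lambda)$ on the right. The next lemma says that the $H_m$ behave like
Mahler's basis of binomial coefficients~\cite{Mah}.

\begin{lemma}\label{lem:span}
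For every $a\geq1$, the $H_m$ span $\I\otimes D$ over $D$, modulo $2^a$.
\end{lemma}
\begin{proof}
The case $a=1$ implies the others by iteration, so we work modulo $2$. Put
$e_t=(1+sT)^t(1+xT)^{P(t)}$. Modulo $T^{2^N}$, it depends only on
$t\bmod2^N$. We claim that for $N\geq1$ the $e_t$ with $0\le t<2^N$ span
$(D/2D)[T]/(T^{2^N})$.

For $N=1$ we have $e_1-e_0\equiv(s+(P(1)-P(0))x)T$. This is $T$ for $M$ and
$sT$ for $C$, which proves the claim. For $N\geq1$ we have
$P(t+2^N)-P(t)\equiv2^N\pmod{2^{N+1}}$, because $P'(t)$ is odd. Hence
\[e_{t+2^N}\equiv e_t\big(1+(s+x)^{2^N}T^{2^N}\big)=e_t+T^{2^N}e_t
\pmod{T^{2^{N+1}}},\]
and the claim passes from $N$ to $N+1$.

Thus the matrix $(H_m(t))_{0\le m,t<2^N}$ is invertible over $D/2D$. Modulo
$2$, any $f\in\I$ has period $2^N$ for some $N\ge1$, and so do the $H_m$ with
$m<2^N$. So $f$ agrees modulo $2$, at every integer, with a combination of
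these $H_m$. The difference lies in $2\I\otimes D$.
\end{proof}

\begin{proposition}\label{prop:two}
Every algebraic differential equation over $\Z$ satisfied by $S$ is satisfied
by $S_\Lambda$. Moreover $\U\not\subset\Q$.
\end{proposition}
\begin{proof}
For $f\in\I$ put
\[\varphi(f)=\sum_tb_tf(t)g_t\in\Z[[x]],\qquad
\varphi^*(f)=\sum_{\lambda\in\Lambda}\gamma_\lambda f(\lambda)G_\lambda\in\Z_2[[s]][1/s],\]
and extend both maps $D$-linearly. Apply the operator in~\eqref{eq:taylor}
to the expansions of $1$ in~\eqref{eq:ie} and~\eqref{eq:local}. This gives
$\varphi(H_m)=\varphi^*(H_m)=\delta_{m,0}$.

Fix $a$. By Lemma~\ref{lem:span}, $t\equiv\sum_mq_mH_m\pmod{2^a}$, a finite
sum with $q_m\in D$. Hence
\[S=\varphi(t)\equiv q_0,\qquad S_\Lambda=\varphi^*(t)\equiv q_0\pmod{2^a},\]
each congruence holding in its own ring. Now $D/2^aD$ embeds in
$(\Z/2^a\Z)[[x]]$. So an equation satisfied by $S$ is satisfied modulo $2^a$
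by $q_0$, and then by $S_\Lambda$. As $a$ is arbitrary, $S_\Lambda$ satisfies
it exactly.

For $M$, the elements of levels $0$ and $1$ are $-1$ and $0$, and
$1-G_{-1}+G_0=-s^2/(1-s)$. So the element $\lambda$ of level $2$ is in $\U$.
The number $\mu=\lambda+1\in\Z_2$ satisfies $2\mu^k-\mu=2$. If it were
rational, it would be an even integer dividing $2$, and neither $2$ nor $-2$
is a solution.

For $C$ we have $\beta_{-1}=0$ and $\beta_0=1$, so both elements of level
$-1$ are in $\U$. For these, $\mu=\lambda+1$ satisfies $\mu^k-\mu+2=0$, which
has no real root when $k$ is even.
\end{proof}

As a check, for $C$ the polar part of $S_\Lambda$ is $-1/s$, so the proof
shows that $c_n\to-1$ in $\Z_2$. For $k=2$, the value listed in~\cite{EFW1}
gives $c_9+1=97608832=2^7\cdot762569$.

\subsection{Compacted trees of odd arity}
Let $S=C$ with $k$ odd. We take $s=1/(1-x)$ and $E(t)=-(t+1)^k$. Then
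$g_j=(-1)^js^{E(j)}(1-s)^j$ for every integer $j\geq0$.

\begin{proposition}\label{prop:odd}
There is a simple set $\Lambda$ such that every algebraic differential
equation over $\Z$ satisfied by $C$ is satisfied by $S_\Lambda$. Moreover
$\U\not\subset\Q$.
\end{proposition}
\begin{proof}
Let $p\equiv2\pmod k$ be prime; there are infinitely many such primes. The
polynomials $g_0,\dots,g_{p-1}$ form a basis of $\F_p[[x]]$ over
$\F_p[[x^p]]$, and hence of $\F_p(x)$ over $\F_p(x^p)$. Write
$1=\sum_{j<p}\alpha_jg_j$ in this basis. The map
$f\mapsto\sum f(j)\alpha_jg_j$ solves~\eqref{eq:fund}. By
Lemma~\ref{lem:unique}, $C\bmod p$ is the rational function
$\sum j\,\alpha_jg_j$.

We expand it at $s=0$. Since $\gcd(k,p-1)=1$, for each $n\geq0$ there is a
unique $j_n\in\{0,\dots,p-1\}$ with $E(j_n)\equiv n\pmod p$. Write
$1=\sum_{n\ge0}\bar\gamma_ns^n(1-s)^{j_n}$ in $\F_p[[s]]$. The terms with
$j_n=j$ add up to $g_j$ times an element of $\F_p((s^p))$. The $g_j$ are
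independent over this field, because their orders in $s$ are distinct modulo
$p$. So these terms add up to $\alpha_jg_j$, and the expansion of $C\bmod p$
is
\begin{equation}\label{eq:Cp}
\sum_{n\geq0}j_n\bar\gamma_n\,s^n(1-s)^{j_n}.
\end{equation}

For each $p$, fix a homomorphism from the algebraic integers to
$\overline\F_p$. For each $n$, one of the finitely many roots of
$E(\lambda)=n$ reduces to $j_n$. By a diagonal argument, we can choose roots
$\lambda_0,\lambda_1,\dots$ such that, for every $N$, infinitely many $p$
have the property that $\lambda_n$ reduces to $j_n$ for all $n\leq N$. Let
$\Lambda=\{\lambda_n\}$.

For such a prime $p>N$, the series $S_\Lambda$ reduces to~\eqref{eq:Cp}
modulo $s^{N+1}$, since only denominators dividing powers of $N!$ occur. Take
an equation satisfied by $C$, write it as a polynomial in $s$ and the
iterates of $s\,d/ds$, and substitute $S_\Lambda$. The coefficients of
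$1,s,\dots,s^N$ in the result are algebraic numbers which vanish modulo
infinitely many primes. Hence they are zero, for every $N$.

Finally, $\lambda_0=-1$, $\beta_0=1$ and $\beta_1=-1$, so $\lambda_1\in\U$.
If $\lambda_1$ is rational, then $\lambda_1=-2$ and
$1-B_0+B_1=s^2/(1-s)^2$. In that case $\lambda_2\in\U$, and $\lambda_2$ is
irrational because $(\lambda_2+1)^k=-2$.
\end{proof}

\section{Local series are differentially transcendental}\label{sec:local}
Let $\Lambda$ be any simple or double set. When $\lambda$ does not reduce to
an element of $\F_\ell$, the prime $\ell$ enters the denominators of
$(1-s)^\lambda$ at $s^\ell$. We follow this denominator
through~\eqref{eq:local}.

We use Chebotarev's theorem~\cite[VII.13]{Neu} in this form: if $L_1/\Q$ is
a finite Galois extension and $\sigma$ is in its group, then infinitely many
primes $\ell$ lie below an unramified prime $\fl$ of $L_1$ with Frobenius
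element $\sigma$. We call such an $\ell$ a \emph{$\sigma$-prime}. We extend
the valuation at $\fl$ to $\overline\Q$, and the word \emph{integral} refers
to this valuation.

\subsection{The first denominator}
\begin{lemma}\label{lem:den}
Let $L$ be a number field which does not contain $\U$, and let $m$ be the
least level of an element of $\U\setminus L$. There exist a Galois number
field $L_1$, an automorphism $\sigma$ of $L_1$ and
$\varepsilon\in\{-1,0,1\}$ such that, for all large $\sigma$-primes $\ell$:
\begin{enumerate}
\item $\U$ contains an element of level $\ell+m+\varepsilon$;
\item if $\Lambda$ is double, then the first non-integral coefficient of
$S_\Lambda$ has index $\ell+m-1$ or $\ell+m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_1$ contain $L$ and all elements of $\Lambda$ of level at most $m$. It
also contains the corresponding $\gamma_\lambda$. Choose $\sigma$ fixing $L$
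and moving some element of $\U$ of level $m$. Put
\[\Delta_i=\sum_{\lambda\in\Lambda,\ E(\lambda)=m}
\lambda^i\gamma_\lambda(\sigma\lambda-\lambda),\qquad i=0,1 .\]
At most two values of $\lambda$ occur, so $\Delta_0$ and $\Delta_1$ are not
both zero. If $\Lambda$ is simple, then $\Delta_0\neq0$. Take $\ell$ odd and
so large that it does not divide the leading coefficient of $E$, that the
$\gamma_\lambda$ of level at most $m$ are integral, and that the non-zero
$\Delta_i$ are units. All elements of $\Lambda$ are then integral.

Consider the series
\[W=\sum_{E(\lambda)\leq m}\gamma_\lambda G_\lambda,\qquad
W^\sharp=\sum_{E(\lambda)\leq m}\lambda\gamma_\lambda G_\lambda ,\]
whose coefficients lie in $L_1$. An element of $\U$ of level less than $m$
lies in $L$, hence in $\Z_\ell$, so its terms are integral. For $\lambda$ of
level $m$, the coefficients of $(1-s)^\lambda$ are integral below $s^\ell$.
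By Wilson's theorem,
\[\ell\,[s^\ell](1-s)^\lambda\equiv\lambda^\ell-\lambda\equiv\sigma\lambda-\lambda,\qquad
\ell\,[s^{\ell+1}](1-s)^\lambda\equiv-\lambda(\sigma\lambda-\lambda)\pmod\fl .\]
So $W$ and $W^\sharp$ are integral below $s^{\ell+m}$, and modulo $\fl$,
\[\ell\,[s^{\ell+m}]W\equiv\Delta_0,\qquad
\ell\,[s^{\ell+m+1}]W\equiv-\Delta_1,\qquad
\ell\,[s^{\ell+m}]W^\sharp\equiv\Delta_1 .\]
Since $\fl$ is unramified, each of these three coefficients is integral
exactly when the corresponding $\Delta_i$ is zero. The first non-integral
coefficient of $W$ therefore has index
\[N=\ell+m\quad\text{if }\Delta_0\neq0,\qquad N=\ell+m+1\quad\text{if }\Delta_0=0 .\]

Let $m'=m$ in the simple case and $m'=m+1$ in the double case. Then
$N\leq\ell+m'$, and
\[1-W=\sum_{n>m'}\beta_nB_n .\]
Each $B_n$ in this sum is integral up to and including $s^{\ell+m'}$. This
holds for the divided differences as well, since
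$\big(\binom\lambda j-\binom{\lambda'}j\big)/(\lambda'-\lambda)$ lies in
$\frac1{j!}\Z[\lambda,\lambda']$. Solving the unitriangular system, we find
that $\beta_n$ is integral for $m'<n<N$ and that $\beta_N$ is not. In
particular $\beta_N\ne0$. So $\U$ has an element of level $N$, or of level
$N-1$ if $\Lambda$ is double and $N$ is even. This proves~(1), with
$\varepsilon$ independent of $\ell$.

Now let $\Lambda$ be double, so that $m$ is odd. We have
$S_\Lambda=W^\sharp+\sum_{n>m'}\beta_nB_n^\sharp$, where, for the elements
$\lambda,\lambda'$ of odd level $n$,
\[B_n^\sharp=\lambda B_n,\qquad B_{n+1}^\sharp=\lambda'B_{n+1}-B_n .\]
If $\Delta_0\neq0$, then $N$ is even. The coefficients of $S_\Lambda$ below
$s^{N-1}$ are integral, and that of $s^{N-1}$ is $-\beta_N$ plus an integral
number. If $\Delta_0=0$, then $N$ is odd, and $S_\Lambda-W^\sharp$ is
integral below $s^N$. In this case $\Delta_1\neq0$, so the first non-integral
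coefficient of $S_\Lambda$ has index $\ell+m$. This proves~(2).
\end{proof}

\subsection{The field generated by the support}
\begin{lemma}\label{lem:field}
If $\U\not\subset\Q$, then $\U$ is contained in no number field.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:den} with $L=\Q$, and suppose that $\U$ lies in a number
field $L_2$. Enlarge $L_2$ so that it contains a root of
$E(\lambda)=m+\varepsilon$, and also two distinct algebraic numbers of the
same level. Let $q$ be a large prime which splits completely in $L_2$ and is
unramified in $L_1$. Then $E$ is not injective on $\F_q$, so it omits some
value $a$. As $m+\varepsilon$ is attained, $a\not\equiv m+\varepsilon\pmod q$.

The field $L_1$ is linearly disjoint from the $q$-th cyclotomic field. By
Chebotarev's theorem for their compositum, there are arbitrarily large
$\sigma$-primes $\ell\equiv a-m-\varepsilon\pmod q$. For such an $\ell$, some
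$\lambda\in\U\subset L_2$ has level $\ell+m+\varepsilon$. Modulo a prime of
$L_2$ above $q$, it gives a solution of $E(\lambda)=a$ in $\F_q$. This is a
contradiction.
\end{proof}

\begin{theorem}\label{thm:local}
If $\U\not\subset\Q$, then $S_\Lambda$ satisfies no non-zero algebraic
differential equation over $\Z$.
\end{theorem}
\begin{proof}
Suppose that it does, and apply Lemma~\ref{lem:hur}.

First let $\Lambda=\{\lambda_n\}$ be simple. The coefficients of $S_\Lambda$
are algebraic and generate a finitely generated field, so they lie in a
number field $L$. We show by induction on $n$ that $\beta_n\in L$, and that
$\lambda_n\in L$ whenever $\beta_n\neq0$. By the induction hypothesis, the
series $\beta_jB_j$ and $\lambda_j\beta_jB_j$ with $j<n$ have coefficients in
$L$. The coefficient of $s^n$ in~\eqref{eq:local} gives $\beta_n\in L$, and
that in $S_\Lambda$ gives $\lambda_n\beta_n\in L$. Thus $\U\subset L$,
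contrary to Lemma~\ref{lem:field}.

Now let $\Lambda$ be double, and let $\chi$ be the polynomial of
Lemma~\ref{lem:hur}. Choose $m_0$ such that $\chi(n)\neq0$ for all integers
$n\geq m_0$. Let $L$ be the number field generated by the elements of
$\Lambda$ of level at most $m_0$. By Lemma~\ref{lem:field} we may apply
Lemma~\ref{lem:den} to $L$, and we have $m>m_0$. For a large $\sigma$-prime
$\ell$, the numbers $\chi(m-1)$ and $\chi(m)$ are units, and the coefficients
of $\chi$ are integral. Hence $\chi(\ell+m-1)$ and $\chi(\ell+m)$ are units.
By Lemma~\ref{lem:hur}, neither $\ell+m-1$ nor $\ell+m$ can be the index of
the first non-integral coefficient of $S_\Lambda$. This contradicts
Lemma~\ref{lem:den}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case of $R$ is Theorem~\ref{thm:R}. If $C$ or $M$ were differentially
algebraic, it would satisfy a non-zero equation over $\Z$. By
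Proposition~\ref{prop:two} or~\ref{prop:odd}, so would a local series whose
support is not contained in $\Q$. This contradicts Theorem~\ref{thm:local}.
\end{proof}

\section{Prospects}
The identities~\eqref{eq:ie} define a series $S$ for any polynomial $P$, and
other choices count other acyclic structures, for instance compacted trees
with unordered children. We expect differential transcendence whenever
$\deg P\geq2$. Theorem~\ref{thm:local} holds in that generality, but our ways
of reaching a local series use the shape of $P$.

Two further questions remain. Division by $n!$ preserves holonomy but not
differential algebraicity, so we have not excluded non-linear equations for
the exponential generating functions. We also do not know whether $R$, $C$
and $M$ are differentially independent of one another.

\end{document}
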